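\documentclass[11pt]{article}
\usepackage[text={6.5in,8.6in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cp}[1]{\mathcal{C}^{#1}_{\mathrm{pol}}}

\title{A short proof of the strong consistency of the least squares drift
estimator for nonlinear fractional SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

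\begin{abstract}
Hu, Nualart and Zhou proved that the least squares estimator of the drift of a
dissipative equation with additive fractional noise is strongly consistent for
every Hurst parameter $H\in(\frac14,1)$. We give a short proof of their theorem
under the same hypotheses. One differential inequality controls both the
solution and its Malliavin derivative, and the Skorohod integral is estimated
from the sign of the correlation between increments of the noise. No fractional
calculus is needed. The argument also gives an almost sure rate of convergence.
\end{abstract}

\textbf{Keywords.} Fractional Brownian motion, least squares estimator,
Skorohod integral, dissipative drift, maximal inequality, strong consistency.

\section{Introduction and main result}

Let $B$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst
parameter $H$, and let $X$ solve
\begin{equation}\label{sde}
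 X_t=x_0-\int_0^t f(X_r)\theta\,dr+\sigma B_t,\qquad t\ge0 .
\end{equation}
Here $x_0\in\R^m$, $\sigma\in\R^{m\times d}$ and $f:\R^m\to\R^{m\times l}$ are
given, and $\theta\in\R^l$ is unknown. The least squares estimator of $\theta$
on $[0,T]$ is
\begin{equation}\label{lse}
\begin{split}
 \hat\theta_T&=-\Big(\int_0^T(f^{tr}f)(X_t)\,dt\Big)^{-1}\int_0^Tf^{tr}(X_t)\,dX_t\\
 &=\theta-\Big(\int_0^T(f^{tr}f)(X_t)\,dt\Big)^{-1}\int_0^Tf^{tr}(X_t)\sigma\,dB_t ,
\end{split}
\end{equation}
where $f^{tr}$ is the transpose of $f$. The last integral is a Skorohod
integral. We will show that it has a version continuous in $T$, and this is the
version used.

Write $b(x)=f(x)\theta$. The norm of any Hilbert space is denoted by $|\cdot|$;
for matrices this is the Hilbert--Schmidt norm. Let $\Cp{k}$ be the class of
$\mathcal C^k$ functions on $\R^m$ that grow at most polynomially, together
with their derivatives of order at most $k$.

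\begin{hypo}\label{hyp}
The function $f$ belongs to $\Cp1$, and there is $L>0$ such that
$\langle\nabla b(x)v,v\rangle\ge L|v|^2$ for all $x,v\in\R^m$.
\end{hypo}

Integration along a segment gives
\begin{equation}\label{mono}
 \langle b(x)-b(y),x-y\rangle\ge L|x-y|^2,\qquad x,y\in\R^m .
\end{equation}
Throughout the paper $\kappa=\max(H,\frac12)$, so that $\kappa<1$. The first
assertion of the next result is the main theorem of Hu, Nualart and Zhou
\cite[Theorem 1.2]{HNZ}.

\begin{theorem}\label{main}
Let $H\in(\frac14,1)$ and assume Hypothesis \ref{hyp}. If $H<\frac12$, assume
also that $f\in\Cp2$. Suppose that
$\PP\big(\det(f^{tr}f)(\overline X)>0\big)>0$, with $\overline X$ as in
Theorem \ref{ergodic}. Then $\hat\theta_T\to\theta$ almost surely as
$T\to\infty$. More precisely, for every $\alpha>\kappa$,
\[
 \lim_{T\to\infty}T^{1-\alpha}|\hat\theta_T-\theta|=0\qquad\text{almost surely.}
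\]
\end{theorem}

\begin{remark}
The linear case is treated in \cite{HN,HNZou}, and a nonlinear problem with
discrete observations and $H>\frac12$ in \cite{NT}. For Theorem \ref{main}, the
only earlier proof we know is that of \cite{HNZ}. Its difficulty is the growth
of the Skorohod integral when $H<\frac12$. There, four pointwise estimates on
$D_sX_t$ and its increments are integrated, case by case, against the Volterra
kernel of fBm. A maximal inequality is then derived by the factorization method,
which requires further kernel estimates with singular weights.

We replace these steps by two elementary lemmas. Lemma \ref{ode} shows that the
Hilbert space valued path $t\mapsto DX_t$ obeys the same bounds as $X$, so the
variable $s$ in $D_sX_t$ never appears. Lemma \ref{step} bounds the norm of a
step process, and one geometric sum then bounds the integral on intervals of
every length. The maximal inequality follows from Kolmogorov's criterion.
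\end{remark}

\begin{remark}
Several ideas come from earlier work. Feyel and de La Pradelle
\cite[Sections III and VI]{FP} regard the integrand as a H\"older path in
$\D^{1,2}$ and approximate the integral by Riemann sums, using estimates on a
convolution kernel. On a bounded interval, the passage from H\"older continuity
in $\D^{1,p}$ to Kolmogorov's criterion is in \cite[Proposition 2.2]{ST}. Dyadic
telescoping is the classical argument of Young integration, and the correlation
sum in Lemma \ref{step} is familiar from the study of the variations of fBm.
Dareiotis, Haress and L\^e \cite{DHL} use Hilbert space valued variational
equations to bound higher Malliavin derivatives of a dissipative flow. Lemma
\ref{ode} is a variant of the usual comparison with an Ornstein--Uhlenbeck
process \cite{GKN,Ha}. The final reduction to the ergodic theorem is as in
\cite{HNZ}, but none of the estimates of that paper is used.
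\end{remark}

Section \ref{s.prelim} lists the standard facts we need. Section \ref{s.max}
treats Skorohod integrals of general processes, and Section \ref{s.proof}
applies the result to \eqref{sde}.

\section{Preliminaries}\label{s.prelim}

We realize $B$ as the coordinate process on $\Omega=C_0(\R;\R^d)$. Its
components are independent centered Gaussian processes with $B_0=0$ and
$\E|B^i_t-B^i_s|^2=|t-s|^{2H}$. The shifts
$\mu_t\omega=\omega(t+\cdot)-\omega(t)$ form a measure preserving ergodic flow
\cite{GS}. We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$. The letter $C$
denotes constants that do not depend on any time variable.

The long-time behavior of \eqref{sde} is known; see \cite{GKN,Ha} and
\cite[Section 2.1]{NT}. For completeness, the form we use is proved in Remark
\ref{r.ergodic}.

\begin{theorem}\label{ergodic}
Under Hypothesis \ref{hyp}, there is a random vector $\overline X$ with moments
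of all orders such that $X_t-\overline X\circ\mu_t\to0$ in probability and, for
every $g\in\Cp1$,
\[
 \lim_{T\to\infty}\frac1T\int_0^Tg(X_t)\,dt=\E\, g(\overline X)
 \qquad\text{almost surely.}
\]
\end{theorem}

The first limit says that the law of $\overline X$ is the limit law of $X_t$.
It is therefore the same law as in \cite{HNZ}.

Malliavin calculus is taken with respect to $\{B_t,\,t\ge0\}$, and we follow
\cite{Nu}. Let $\HH$ be the completion of the step functions on $[0,\infty)$
for the inner product
$\langle\one_{[0,s]},\one_{[0,t]}\rangle=\E(B^1_sB^1_t)$. In particular
$|\one_{(s,t]}|=(t-s)^H$. For functions supported in a fixed bounded interval,
$L^2$ is continuously embedded in $\HH$ if $H\ge\frac12$, and $\HH$ is
continuously embedded in $L^2$ if $H\le\frac12$ \cite[Section 5.1]{Nu}. Hence
a sequence that converges in both spaces has the same limit in both.

Let $D$ and $\delta$ be the derivative and divergence operators associated with
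$\HH^d$, and put $\int_s^tu_r\,dB_r=\delta(u\one_{(s,t]})$. For a Hilbert space
$\W$, we give the Banach space $\D^{1,p}(\W)$ the norm
\[
 \|F\|_{1,p}=\big\|(|F|^2+|DF|^2)^{1/2}\big\|_p .
\]
We use three classical results, in which $1<p<\infty$.

\begin{itemize}
\item \emph{Meyer's inequality} \cite[Proposition 1.5.4]{Nu}. If
$v\in\D^{1,p}(\HH^d)$, then $\|\delta(v)\|_p\le C_p\|v\|_{1,p}$.

\item \emph{Kolmogorov's criterion} \cite[Theorem I.2.1]{RY}. If $pH>1$ and
$\|\xi_t-\xi_s\|_p\le K|t-s|^H$ for $s,t\in[0,1]$, then $\xi$ has a continuous
version, and $\big\|\sup_{t\le1}|\xi_t-\xi_0|\big\|_p\le C_{p,H}K$.

\item \emph{Sugita's criterion} \cite{Su} (see also \cite[Chapter 5]{Bo}), in
the following special case. For $\varphi\in\HH^d$, let
$h^\varphi_t=(\langle\varphi^i,\one_{[0,t]}\rangle)_{i\le d}$ be the
corresponding Cameron--Martin path. Let $F\in L^p(\Omega)$ and
$G\in L^p(\Omega;\HH^d)$ be functions of $\omega|_{[0,\infty)}$. Suppose that,
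for all $\omega$ and $\varphi$, the map
$\varepsilon\mapsto F(\omega+\varepsilon h^\varphi)$ is $\mathcal C^1$ with
derivative $\langle G(\omega),\varphi\rangle$ at $0$. Then $F\in\D^{1,p}$ and
$DF=G$.
\end{itemize}

\section{Moment and maximal estimates for Skorohod integrals}\label{s.max}

In this section $H\in(\frac14,1)$ and $p\ge4$, so that $pH>1$. We begin with
step processes.

\begin{lemma}\label{step}
Divide an interval of length $\ell$ into intervals $I_1,\dots,I_N$ of length
$h=\ell/N$. Let $v=\sum_kv_k\one_{I_k}$, where $v_k\in\D^{1,p}(\R^d)$ and
$\|v_k\|_{1,p}\le M$. Then, in $\D^{1,p}(\HH^d)$,
\[
 \|v\|_{1,p}\le
 \begin{cases}
  M\,\ell^H&\text{if } H\ge\frac12,\\
  M\sqrt{2\ell}\;h^{H-\frac12}&\text{if } H<\frac12 .
 \end{cases}
\]
\end{lemma}

\begin{proof}
Put $\rho_{jk}=\langle\one_{I_j},\one_{I_k}\rangle$. Then
\[
 |v|^2+|Dv|^2=\sum_{j,k}\rho_{jk}
 \big(\langle v_j,v_k\rangle+\langle Dv_j,Dv_k\rangle\big).
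\]
Taking norms in $L^{p/2}(\Omega)$ and using the Cauchy--Schwarz inequality, we
get $\|v\|_{1,p}^2\le M^2\sum_{j,k}|\rho_{jk}|$. We have
$\sum_{j,k}\rho_{jk}=\ell^{2H}$ and $\rho_{kk}=h^{2H}$, while for
$i=|j-k|\ge1$,
\[
 \rho_{jk}=\tfrac12h^{2H}\big((i+1)^{2H}-2i^{2H}+(i-1)^{2H}\big).
\]
If $H\ge\frac12$, these terms are nonnegative by convexity, so
$\sum_{j,k}|\rho_{jk}|=\ell^{2H}$. If $H<\frac12$, they are negative by
concavity, so $\sum_{j,k}|\rho_{jk}|=2Nh^{2H}-\ell^{2H}\le2\ell h^{2H-1}$.
\end{proof}

The integrands we consider are the following.

\begin{hypo}\label{hyp.u}
The process $u$ is measurable, $t\mapsto u_t$ is continuous from $[0,\infty)$
into $\D^{1,p}(\R^d)$, and there is $K$ such that, for all $s,t\ge0$,
\begin{itemize}
\item[(i)] $\|u_t\|_{1,p}\le K$;
\item[(ii)] if $H<\frac12$, then $\|u_t-u_s\|_{1,p}\le K(|t-s|^H\wedge1)$.
\end{itemize}
\end{hypo}

\begin{prop}\label{moment}
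Under Hypothesis \ref{hyp.u}, $u\one_{(s,t]}\in\D^{1,p}(\HH^d)$ for all
$0\le s<t$, and
\begin{equation}\label{incr}
 \Big\|\int_s^tu_r\,dB_r\Big\|_p\le CK\big((t-s)^H+(t-s)^\kappa\big).
\end{equation}
\end{prop}

\begin{proof}
Put $\ell=t-s$ and $h_n=2^{-n}\ell$. Divide $(s,t]$ into $2^n$ equal intervals,
and let $u^n$ be the step process obtained by freezing $u$ at the left endpoint
of each. By continuity, $u^n\to u\one_{(s,t]}$ in $L^2(\Omega\times(s,t])$. In
view of Meyer's inequality, it suffices to show that $(u^n)$ is a Cauchy
sequence in $\D^{1,p}(\HH^d)$ with $\|u^n\|_{1,p}\le CK(\ell^H+\ell^\kappa)$.

\smallskip\noindent\emph{Case $H\ge\frac12$.} Lemma \ref{step} gives
$\|u^n\|_{1,p}\le K\ell^H$. For $n'>n$ it also gives
\[
 \|u^{n'}-u^n\|_{1,p}\le\ell^H
 \sup\big\{\|u_r-u_{r'}\|_{1,p}:r,r'\in[s,t],\ |r-r'|\le h_n\big\},
\]
which tends to $0$ by uniform continuity.

\smallskip\noindent\emph{Case $H<\frac12$.} We have
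$\|u^0\|_{1,p}\le K\ell^H$. The difference $u^n-u^{n-1}$ is a step process of
mesh $h_n$ whose values are either $0$ or of the form $u_{r+h_n}-u_r$. By Lemma
\ref{step} and (ii),
\[
 \sum_{n\ge1}\|u^n-u^{n-1}\|_{1,p}
 \le K\sqrt{2\ell}\,\sum_{n\ge1}
 \min\big(h_n^{2H-\frac12},\,h_n^{H-\frac12}\big)\le CK\sqrt\ell .
\]
Indeed, $H-\frac12<0<2H-\frac12$. So the terms with $h_n\le1$ and those with
$h_n>1$ form two geometric sums, each with largest term at most $1$ and with
ratio depending only on $H$.
\end{proof}

Since \eqref{incr} holds on intervals of every length, the maximal inequality
follows by rescaling time.

\begin{theorem}\label{maximal}
Under Hypothesis \ref{hyp.u}, the process $Z_t=\int_0^tu_r\,dB_r$ has a
continuous version, and
\begin{equation}\label{max}
 \Big\|\sup_{t\le T}|Z_t|\Big\|_p\le CKT^\kappa,\qquad T\ge1 .
\end{equation}
Moreover, $T^{-\alpha}Z_T\to0$ almost surely for every $\alpha>\kappa$.
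\end{theorem}

\begin{proof}
For $T\ge1$ and $t\in[0,1]$, put $\xi_t=T^{-\kappa}Z_{Tt}$. Since
$\kappa\ge H$, \eqref{incr} gives $\|\xi_t-\xi_s\|_p\le CK|t-s|^H$, with $C$
independent of $T$. Kolmogorov's criterion yields the continuous version and
\eqref{max}. It follows that
\[
 \E\sum_{n\ge0}2^{-n\alpha}\sup_{t\le2^{n+1}}|Z_t|
 \le CK\sum_{n\ge0}2^{-n(\alpha-\kappa)}<\infty ,
\]
so the terms of the series on the left tend to $0$ almost surely. The $n$th
term bounds $T^{-\alpha}|Z_T|$ for $2^n\le T\le2^{n+1}$.
\end{proof}

\section{Proof of the main theorem}\label{s.proof}

\subsection{Estimates for the solution and its derivative}

The next lemma is deterministic. Its point is that the forcing enters only
through increments ending at the terminal time.

\begin{lemma}\label{ode}
Let $\W$ be a Hilbert space. Let $(r,x)\mapsto F_r(x)$ be a continuous map from
$[0,t]\times\W$ to $\W$ such that
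$\langle F_r(x)-F_r(x'),x-x'\rangle\ge L|x-x'|^2$ for all $r,x,x'$. Let
$y,w:[0,t]\to\W$ be continuous, with $y_r=y_0-\int_0^rF_s(y_s)\,ds+w_r$ for
$r\le t$. Then
\[
 |y_t|^2\le e^{-Lt}|y_0+w_t|^2+\frac1L\int_0^te^{-L(t-r)}|F_r(w_r-w_t)|^2\,dr .
\]
\end{lemma}

\begin{proof}
The path $z_r=y_r-(w_r-w_t)$ is $\mathcal C^1$, with $z_r'=-F_r(y_r)$,
$z_0=y_0+w_t$ and $z_t=y_t$. Put $c_r=F_r(w_r-w_t)$. By monotonicity,
\[
 \frac{d}{dr}|z_r|^2=-2\langle F_r(y_r)-c_r,z_r\rangle-2\langle c_r,z_r\rangle
 \le-2L|z_r|^2+2|c_r||z_r|\le-L|z_r|^2+\frac{|c_r|^2}{L}.
\]
Multiply by $e^{Lr}$ and integrate.
\end{proof}

From now on we assume Hypothesis \ref{hyp}. For each $\omega$, \eqref{sde} is
an ordinary differential equation for $X-\sigma B$, with a locally Lipschitz
vector field. Lemma \ref{ode} rules out explosion, so there is a unique global
solution.

Let $\HH^{m\times d}=\R^m\otimes\HH^d$ be the Hilbert space of $m\times d$
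matrices with entries in $\HH$. For each $\omega$, let $Y$ be the continuous
solution in this space of the linear equation
\begin{equation}\label{Y}
 Y_t=-\int_0^t\nabla b(X_r)Y_r\,dr+\sigma\one_{[0,t]} .
\end{equation}
We will see that $Y_t=DX_t$. The forcing terms in \eqref{sde} and \eqref{Y}
have increments of the same size:
\begin{equation}\label{forcing}
 \|\sigma B_t-\sigma B_s\|_p\le C|t-s|^H,\qquad
 |\sigma\one_{[0,t]}-\sigma\one_{[0,s]}|=|\sigma|\,|t-s|^H .
\end{equation}

\begin{prop}\label{XY}
For every $p\ge2$ there is $C$ such that, for all $s,t\ge0$,
\[
 \|X_t\|_p+\|Y_t\|_p\le C,\qquad
 \|X_t-X_s\|_p+\|Y_t-Y_s\|_p\le C(|t-s|^H\wedge1).
\]
\end{prop}

\begin{proof}
By \eqref{mono}, Lemma \ref{ode} applies to $X$ with $F_r=b$. Taking norms in
$L^{p/2}(\Omega)$ gives
\[
 \|X_t\|_p^2\le e^{-Lt}\|x_0+\sigma B_t\|_p^2
 +\frac1L\int_0^te^{-L(t-r)}\|b(\sigma B_r-\sigma B_t)\|_p^2\,dr\le C,
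\]
because the two norms on the right grow at most polynomially, in $t$ and in
$t-r$ respectively. As $p$ is arbitrary, $b(X_r)$ and $\nabla b(X_r)$ are
bounded in every $L^p(\Omega)$, uniformly in $r$.

The lemma also applies to $Y$, with $F_r(y)=\nabla b(X_r)y$. To check
monotonicity, expand $y\in\R^m\otimes\HH^d$ in an orthonormal basis of $\HH^d$
and apply Hypothesis \ref{hyp} to each coefficient. By \eqref{forcing},
\[
 \|Y_t\|_p^2\le|\sigma|^2e^{-Lt}t^{2H}
 +\frac{|\sigma|^2}L\int_0^te^{-L(t-r)}(t-r)^{2H}\|\nabla b(X_r)\|_p^2\,dr\le C .
\]

The integrands in \eqref{sde} and \eqref{Y} are now bounded in every
$L^p(\Omega)$. By \eqref{forcing}, the increments of $X$ and $Y$ therefore have
norm at most $C(|t-s|+|t-s|^H)$. This proves the second estimate for
$|t-s|\le1$. For $|t-s|>1$ it follows from the first.
\end{proof}

\begin{lemma}\label{g}
Let $g:\R^m\to\R^d$ belong to $\Cp1$, and to $\Cp2$ if $H<\frac12$. Then
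$u_t=g(X_t)$ satisfies Hypothesis \ref{hyp.u} for every $p\ge4$.
\end{lemma}

\begin{proof}
Fix $\omega$ and $\varphi\in\HH^d$. By differentiable dependence of ordinary
differential equations on a parameter,
$\varepsilon\mapsto X_t(\omega+\varepsilon h^\varphi)$ is $\mathcal C^1$, and
its derivative at $0$ is the unique solution of
\[
 \eta_t=-\int_0^t\nabla b(X_r)\eta_r\,dr+\sigma h^\varphi_t .
\]
Pairing each row of \eqref{Y} with $\varphi$ shows that
$\eta_t=\langle Y_t,\varphi\rangle$. By Proposition \ref{XY}, $g(X_t)$ and
$\nabla g(X_t)Y_t$ are bounded in every $L^p(\Omega)$, uniformly in $t$.
Sugita's criterion thus gives
\[
 u_t\in\D^{1,p}(\R^d),\qquad Du_t=\nabla g(X_t)Y_t ,
\]
and (i) holds. The pair $(u_t,Du_t)$ has continuous paths and is bounded in
$L^{2p}(\Omega)$. By uniform integrability, it is continuous in $L^p(\Omega)$.

Let $H<\frac12$. For $\psi\in\Cp1$ and $q\ge2$, the mean value theorem, the
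Cauchy--Schwarz inequality and Proposition \ref{XY} give
\[
 \|\psi(X_t)-\psi(X_s)\|_q\le C\|X_t-X_s\|_{2q}\le C(|t-s|^H\wedge1).
\]
We apply this to $\psi=g$ and to $\psi=\nabla g$. Then (ii) follows from
Proposition \ref{XY} and
\[
 \|Du_t-Du_s\|_p\le\|\nabla g(X_t)-\nabla g(X_s)\|_{2p}\|Y_t\|_{2p}
 +\|\nabla g(X_s)\|_{2p}\|Y_t-Y_s\|_{2p}. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The matrix $\Gamma=\E(f^{tr}f)(\overline X)$ is invertible. Otherwise some
$v\ne0$ would satisfy $\E|f(\overline X)v|^2=\langle\Gamma v,v\rangle=0$, and
then $\det(f^{tr}f)(\overline X)=0$ almost surely, contrary to assumption. By
Theorem \ref{ergodic},
\[
 \Gamma_T:=\frac1T\int_0^T(f^{tr}f)(X_t)\,dt\longrightarrow\Gamma
 \qquad\text{almost surely.}
\]
So, almost surely, $\Gamma_T$ is invertible for all large $T$ and
$\Gamma_T^{-1}\to\Gamma^{-1}$.

Let $\alpha>\kappa$. Apply Lemma \ref{g} and Theorem \ref{maximal}, with $p=4$,
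to each row $g$ of $f^{tr}\sigma$. Together with \eqref{lse}, this gives
\[
 T^{1-\alpha}(\hat\theta_T-\theta)
 =-\Gamma_T^{-1}\,T^{-\alpha}\int_0^Tf^{tr}(X_t)\sigma\,dB_t\longrightarrow0
 \qquad\text{almost surely.}
\]
Since $\kappa<1$, we may take $\alpha=1$, which is strong consistency. \qed

\begin{remark}\label{r.ergodic}
Here is a proof of Theorem \ref{ergodic} from Proposition \ref{XY}, which did
not use it. For $s\ge0$, both $t\mapsto X_{t+s}(\omega)$ and
$t\mapsto X_t(\mu_s\omega)$ solve the equation driven by $\mu_s\omega$. By
\eqref{mono},
\[
 |X_{t+s}-X_t\circ\mu_s|\le e^{-Lt}|X_s-x_0| .
\]
Composing with $\mu_{-t-s}$, which preserves $\PP$, we get
$\|X_{t+s}\circ\mu_{-t-s}-X_t\circ\mu_{-t}\|_p\le Ce^{-Lt}$. Hence
$X_t\circ\mu_{-t}$ converges in every $L^p(\Omega)$ to some $\overline X$, and
$\|X_t-\overline X\circ\mu_t\|_p\le Ce^{-Lt}$. For $g\in\Cp1$, the mean value
theorem and the Cauchy--Schwarz inequality then give
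\[
 \E\int_0^\infty|g(X_t)-g(\overline X\circ\mu_t)|\,dt<\infty .
\]
Birkhoff's theorem, applied to $g(\overline X)$, finishes the proof.
\end{remark}

\end{document}
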